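# One noisy voter determines almost every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observe the noisy voter model on a graph at a single vertex. Benjamini, Helman Tov and Zhukovskii proved that two independent uniformly random graphs can be distinguished in this way for almost every noise level. We prove that, for every transcendental noise level, almost every graph can be distinguished from *every* other graph, finite or infinite. We also prove that two independent random graphs can be distinguished for *all* noise levels simultaneously. Finally, we disprove their conjecture that stars are the only indistinguishable finite graphs: the Petersen graph is a counterexample.

## 1. Introduction

A *rooted graph* $(G,u)$ is simple, connected and locally finite, with at least two vertices. Write $V$ for its vertex set, $A$ for its adjacency matrix, $d_v$ for the degrees, $D=\operatorname{diag}(d_v)$ and $P=D^{-1}A$.

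Fix $\varepsilon\in(0,1)$ and put $\beta=1-\varepsilon$. In the *noisy voter model* the initial opinions $X_0(v)\in\{\pm1\}$ are independent and uniform. At each step every vertex independently copies a uniformly chosen neighbour with probability $\beta$, and otherwise takes a fresh uniform opinion. Thus, given $X_t$, the variables $X_{t+1}(v)$ are independent with means $\beta(PX_t)(v)$.

Two rooted graphs are *distinguishable* if some test based on the opinions of the root up to time $t$ tells them apart with error probability tending to $0$.

### Previous results

Benjamini, Helman Tov and Zhukovskii [1] introduced this problem, following work on return times of random walks [2]. Their main theorem is the following.

> **Theorem** [1, Theorem 1.5]. Let $G_1,G_2$ be independent copies of $G(n,1/2)$. With probability $1-o(1)$, for all roots $u_1,u_2$ and almost all $\varepsilon$, the frequency of the repetitions $X_t(u)=X_{t+2}(u)$ distinguishes $(G_1,u_1)$ from $(G_2,u_2)$.

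They also treated several special families. They showed that stars rooted at their centres are indistinguishable, and conjectured that there are no other finite examples. To my knowledge the theorem has not been improved and the conjecture has remained open. Later reconstruction results use different data: the opinions of all vertices [3], or the colours seen by a random walk [6].

### New results

Our main theorem replaces the second random graph by an arbitrary graph, which may depend on the first and may have any size.

**Theorem 1.** *With probability $1-n^{-\omega(1)}$, the graph $G\sim G(n,1/2)$ has the following property. For every vertex $u$ and every finite or infinite rooted graph $(G',u')\not\cong(G,u)$, the two rooted graphs are distinguishable for all $\varepsilon$ outside a finite set of algebraic numbers.*

*In particular, for every transcendental $\varepsilon$, the opinions of any one vertex $u$ determine $(G,u)$ among all rooted graphs.*

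Theorem 1 follows from an explicit deterministic criterion (Theorem 8), and its proof uses correlations of all orders. The next theorem removes the exceptional noise levels from the theorem of [1], using only four repetition frequencies.

**Theorem 2.** *Let $G_1,G_2$ be independent copies of $G(n,1/2)$. With probability at least $1-n^{-1/2+o(1)}$, for all roots $u_1,u_2$ and **all** $\varepsilon\in(0,1)$, there is $j\in\{1,2,3,5\}$ such that the frequency of $X_t(u)=X_{t+j}(u)$ distinguishes $(G_1,u_1)$ from $(G_2,u_2)$.*

Theorem 1 does not extend to all graphs other than stars, because the conjecture of [1] is false.

**Theorem 3.** *For every $\varepsilon$, the graphs in each of the following families, suitably rooted, have identically distributed root processes:*

1. *the wheel on seven vertices, and two copies of $K_4$ sharing a vertex;*
2. *the Petersen graph, and a cubic graph on ten vertices containing triangles;*
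3. *for each $k$, a family of $2^k$ pairwise non-isomorphic planar graphs with $7k+1$ vertices and degrees at most $8$.*

Two short propositions address further questions from [1, §7.1].

**Proposition 4.** *For every $\varepsilon$, every finite rooted graph is distinguishable from every infinite one.*

**Proposition 5.** *Suppose $np-\log n\to\infty$ and $n^2(1-p)\to\infty$. With probability $1-o(1)$, two independent copies of $G(n,p)$ are distinguishable for all roots and all but finitely many $\varepsilon$.*

**Idea of Theorem 1.** The correlations at the root are rational functions of $\beta$. Suitable combinations of them, at $\beta=0$, describe two random walks that are forbidden to collide. The collision terms are diagonal in the vertex basis, and this lets us recover that basis. A trace argument then shows that $G'$ has no additional vertices.

## 2. Correlations

By [1, §2.1], on every rooted graph the limit
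$$c_j=\beta^{-j}\lim_{t\to\infty}\mathbb E[X_t(u)X_{t+j}(u)]$$
exists, and the frequency of $X_t(u)=X_{t+j}(u)$ converges in probability to $(1+\beta^jc_j)/2$. So this frequency distinguishes rooted graphs with different values of $c_j$.

For a finite graph with $m$ edges, put $\pi_v=d_v/2m$.

**Proof of Proposition 4.** We have
$$\mathbb E[X_t(u)X_{t+j}(u)]=\beta^j\sum_vP^j(u,v)\,\mathbb E[X_t(u)X_t(v)].$$
By the usual duality, the last expectation is the probability that the ancestral lines of $(u,t)$ and $(v,t)$ merge before either is stopped by noise. It lies in $[0,\beta^{\operatorname{dist}(u,v)}]$ and equals $1$ if $v=u$. Hence
$$P^j(u,u)\le c_j\le\sum_vP^j(u,v)\,\beta^{\operatorname{dist}(u,v)}.$$
On a finite graph this gives $c_{2j}\ge\pi_u$ for all $j$. On an infinite graph the random walk is not positive recurrent, so $P^j(u,v)\to0$ for each $v$. Balls are finite, so $c_j\to0$. ∎

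From now on all graphs are finite. For $U\subseteq V$ put $x_U=\prod_{v\in U}x_v$. The transition operator acts on functions on $\{\pm1\}^V$ by
$$Tx_U=\beta^{|U|}\prod_{v\in U}(Px)_v.\tag{1}$$
The transition probabilities are polynomials in $\beta$ over $\mathbb Q$, and they are positive for $|\beta|<1$. So the stationary law $\mu=\mu_\beta$ has entries in $\mathbb Q(\beta)$ with no poles in $(-1,1)$, and $\mu_0$ is uniform.

Let $M$ be multiplication by $x_u$. The stationary correlations $\mathbb E\prod_iX_{t_i}(u)$ are exactly the numbers $\mu(w1)$, where $w$ is a word in $T$ and $M$. They belong to $\mathbb Q(\beta)$.

Call two rooted graphs *equivalent* if all these rational functions agree. By the ergodic theorem each correlation is the almost sure limit of a time average of the observations. This gives the following.

**Lemma 6.** *Inequivalent finite rooted graphs are distinguishable for all $\varepsilon$ outside a finite set of algebraic numbers.*

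## 3. Extracting the collision terms

Let $e=e_u$ be the coordinate vector of the root, and define
$$S=D^{-1/2}AD^{-1/2},\qquad E=ee^\top,\qquad F=I-E,\qquad B=FSF.$$
Let $\Delta_t=\operatorname{diag}(S^te)$, and let $R_t$ be the entrywise square of $S^t$. Define the symmetric matrices
$$\begin{aligned}
L_2&=\Delta_1^2,\\
L_3&=S\Delta_2\Delta_1+\Delta_1\Delta_2S-\Delta_1R_1\Delta_1,\\
L_4&=S\Delta_2^2S+(S^2\Delta_3-S\Delta_2R_1)\Delta_1+\Delta_1(\Delta_3S^2-R_1\Delta_2S)+\Delta_1(R_1^2-R_2)\Delta_1,
\end{aligned}$$
and put $H_k=BSL_kSB$. Since $\Delta_1e=0$ and $\Delta_iS^je=\Delta_jS^ie$, we have
$$L_2e=0,\qquad L_3e=L_2S^2e,\qquad L_4e=L_3S^2e.\tag{2}$$

**Lemma 7.** *For every word $w$, the number $e^\top w(S,E,H_2,H_3,H_4)\,e$ is the same for equivalent rooted graphs.*

**Proof.** Let $\Omega f=\mu(f)1$, and consider the operators
$$\mathcal S=\beta^{-1}T,\qquad \mathcal E=M\Omega M,\qquad \mathcal K_k=\beta^{-2k-1}\,TM(I-\Omega)T^kM.$$
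They preserve the space of odd functions, those with $f(-x)=-f(x)$.

On this space they have no pole at $\beta=0$. This is clear for $\mathcal E$, and follows from (1) for $\mathcal S$. For $\mathcal K_k$, let $\Omega_0f=\mu_0(f)1$. Since $T$ fixes constants and $I-\Omega$ kills them,
$$(I-\Omega)T^k=(I-\Omega)\bigl(T(I-\Omega_0)\bigr)^k.$$
By (1), $\beta^{-2}T(I-\Omega_0)$ is polynomial in $\beta$ on even functions. So $\mathcal K_k$ has no pole either.

For a word $w$ in $\mathcal S,\mathcal E,\mathcal K_k$, the number $\mu(MwM1)$ is a polynomial in $\beta^{-1}$ and the correlations, and this polynomial does not depend on the graph. So its limit as $\beta\to0$ is the same for equivalent graphs. We now compute this limit.

Put $\hat x_v=\sqrt{d_v/d_u}\,x_v$, so that $T\hat x_v=\beta(S\hat x)_v$. For a vector $g$, and a symmetric matrix $Y$ with zero diagonal, define
$$\ell_g=g^\top\hat x,\qquad Q_Y=\tfrac12\hat x^\top Y\hat x.$$
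Let $\operatorname{off}$ set the diagonal of a matrix to zero. From (1) and $x_v^2=1$ we get
$$\begin{aligned}
T\ell_g&=\beta\,\ell_{Sg},& M\ell_g&=g_u+Q_{\operatorname{off}(eg^\top+ge^\top)},\\
TQ_Y&=\beta^2Q_{\operatorname{off}(SYS)}+\text{constant},\quad& MQ_Y&=\ell_{Ye}+(\text{terms }x_U\text{ with }|U|=3).
\end{aligned}$$
Define
$$Y_0=\operatorname{off}(eg^\top+ge^\top),\qquad Y_t=\operatorname{off}(SY_{t-1}S),\qquad K_kg=Y_ke.$$
At $\beta=0$ we have $\mu(Q_Y)=0$, and $\beta^{-1}T$ kills the cubic terms. Therefore, at $\beta=0$,
$$\mathcal S\ell_g=\ell_{Sg},\qquad \mathcal E\ell_g=\ell_{Eg},\qquad \mathcal K_k\ell_g=\ell_{SK_kg}.$$
Also $M1=\ell_e$ and $\mu_0(M\ell_g)=e^\top g$. So equivalent graphs have the same value of $e^\top we$ for every word $w$ in $S$, $E$ and the matrices $SK_k$.

It remains to express $H_k$ through these matrices. Let $g_u=0$, and let the vector $a_t$ be the diagonal of $SY_{t-1}S$. By induction,
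$$Y_t=S^t(eg^\top+ge^\top)S^t-\sum_{i=1}^tS^{t-i}\operatorname{diag}(a_i)S^{t-i}.\tag{3}$$
Taking diagonals gives $a_t=2\Delta_tS^tg-\sum_{i<t}R_{t-i}a_i$. Explicitly,
$$\begin{aligned}
a_1&=2\Delta_1Sg,\\
a_2&=2(\Delta_2S-R_1\Delta_1)Sg,\\
a_3&=2(\Delta_3S^2-R_2\Delta_1-R_1\Delta_2S+R_1^2\Delta_1)Sg.
\end{aligned}$$
Thus $\sum_{i<k}S^{k-i}\Delta_{k-i}a_i=2SL_kSg$ for $k=2,3,4$.

Apply (3), with $t=k$, to $e$ and multiply by $F$. This fixes $Y_ke$ and kills the term $i=k$. With $r_k=e^\top S^ke$ we obtain
$$K_kF=F\bigl(r_kS^k+S^kES^k-2SL_kS\bigr)F.$$
Since $FK_k=K_k$, it follows that
$$2H_k=B(r_kS^k+S^kES^k)B-F(SK_k)B.$$
Equivalent graphs have the same $r_k$, so the lemma follows. ∎

## 4. A reconstruction criterion

Let $N$ be the neighbourhood of $u$, and let $W=V\setminus(N\cup\{u\})$. Write $\Pi_N,\Pi_W$ for the coordinate projections. Following Godsil [4], call a graph *controllable* if the vectors $A^i\mathbf 1$, $i\ge0$, span the whole space.

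**Theorem 8.** *Suppose that:*

- **(a)** *the adjacency matrices of $G-u$ and $G[W]$ are nonsingular;*
- **(b)** *$G[N]$ is controllable;*
- **(c)** *the following numbers, for $v\ne u$, are positive and distinct:*
$$\theta_v=(S^2e)_v=\frac1{\sqrt{d_ud_v}}\sum_{z\sim u,\ z\sim v}\frac1{d_z}.$$

*Then every finite rooted graph $(G',u')$ equivalent to $(G,u)$ is isomorphic to it.*

Nothing is assumed about $G'$.

**Proof.** Primes denote the objects defined from $(G',u')$. Let $\mathcal R\subseteq\mathbb R^V$ be spanned by the vectors $we$, where $w$ is a word in the symmetric matrices $S,E,H_2,H_3,H_4$. By Lemma 7, the families $(we)$ and $(w'e')$ have the same Gram matrix. So, as in the standard walk-matrix argument (compare [4]), the map $we\mapsto w'e'$ extends to a linear isometric embedding
$$J:\mathcal R\to\mathbb R^{V'}.$$
Let $J^*:\mathbb R^{V'}\to\mathcal R$ be its adjoint. For objects defined in both graphs we use the following terms.

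- A vector $x$ is *matched* if $x\in\mathcal R$ and $Jx=x'$.
- A matrix $X$ is *matched* if $X\mathcal R\subseteq\mathcal R$ and $X'J=JX$ on $\mathcal R$.
- A matrix $X$ is *weakly matched* if $X\mathcal R\subseteq\mathcal R$ and $J^*X'J=X$ on $\mathcal R$.

Matched matrices are weakly matched. They form an algebra containing $I,S,E,H_k$, and also $xy^\top$ for matched vectors $x,y$. By polynomial interpolation, every function of a matched symmetric matrix is matched. If $Y$ is symmetric and matched, then $J^*Y'=YJ^*$, so $YXY$ is weakly matched whenever $X$ is.

We need three facts.

**(i)** *Let $Y,\Pi$ be symmetric and matched, and suppose that in $G$ the matrix $\Pi$ is the orthogonal projection onto the range of $Y$. If $YXY$ is weakly matched, then so is $\Pi X\Pi$.*

Choose a polynomial $f$ with $f(Y)Y=\Pi$. Then $\Pi X\Pi=f(Y)\,YXY\,f(Y)$ preserves $\mathcal R$. Also $\Pi'J=J\Pi=Y'Jf(Y)$. Hence
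$$J^*\Pi'X'\Pi'J=f(Y)\,J^*Y'X'Y'J\,f(Y)=\Pi X\Pi.$$

**(ii)** *If $L_ke$ is matched, then $L_k$ is weakly matched.*

The matrices $L_kE$ and $EL_k$ are matched, and hence so is $L_k-FL_kF$. Therefore
$$B^2L_kB^2=H_k-BS(L_k-FL_kF)SB$$
is matched. By (a), $F$ is the projection onto the range of $B^2$. By (i), $FL_kF$ is weakly matched, and hence so is $L_k$.

**(iii)** *Suppose $X$ is weakly matched and its range lies in $\mathcal R$. If $X$ and $X'$ are positive semidefinite with equal traces, then $X'=JXJ^*$. In particular $X$ is matched.*

The compression of $X'$ to $J\mathcal R$ already has trace $\operatorname{tr}X=\operatorname{tr}X'$. By positivity, $X'$ vanishes on $(J\mathcal R)^\perp$. Thus $X'=JJ^*X'JJ^*=JXJ^*$.

**Step 1: the neighbourhood as a subspace.** The diagonal entries of $\Delta_1$ are $(d_ud_z)^{-1/2}$ for $z\in N$ and $0$ elsewhere. So $D^{1/2}\Pi_N$ is a polynomial in $\Delta_1$. Moreover
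$$\mathbf 1_N=\sqrt{d_u}\,(D^{1/2}\Pi_N)Se,\qquad \Pi_NA\Pi_N=(D^{1/2}\Pi_N)\,S\,(D^{1/2}\Pi_N).$$
By (b), it follows that
$$\text{every subspace containing $e$ and invariant under $S$ and $\Delta_1$ contains $\mathbb R^N$.}\tag{4}$$

By (2) and (ii), $\Delta_1^2$ is weakly matched. Since $\Delta_1$ is a polynomial in $\Delta_1^2$, statement (4) gives $\mathbb R^N\subseteq\mathcal R$. Also
$$\operatorname{tr}\Delta_1^2=\|Se\|^2=\|S'e'\|^2=\operatorname{tr}(\Delta_1')^2.$$
By (iii), $(\Delta_1')^2=J\Delta_1^2J^*$. Comparing ranges gives $J\mathbb R^N=\mathbb R^{N'}$, so the two roots have the same degree. All functions of $\Delta_1$ are matched. In particular $\Pi_N$ is matched, and so is $\Pi_W=F-\Pi_N$.

**Step 2: the individual neighbours.** By (2) and (ii), $L_3$ is weakly matched. Comparing entries shows that, in any graph,
$$\Delta_1R_1\Delta_1=d_u\,\Delta_1^2S\Delta_1^2.$$
So this matrix is matched. Hence $S\Phi+\Phi S$ is weakly matched, where $\Phi=\Delta_1\Delta_2$.

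The range of $\Phi$ lies in $\mathbb R^N\subseteq\mathcal R$, so $\Xi=J^*\Phi'J-\Phi$ is an operator on $\mathcal R$. It satisfies
$$S\Xi=-\Xi S,\qquad \Delta_1\Xi=\Xi\Delta_1,\qquad \Xi e=0,\qquad \Xi=\Xi\Pi_N.$$
By (4), the first three identities imply $\mathbb R^N\subseteq\ker\Xi$. The fourth then gives $\Xi=0$. Since the range of $\Phi'$ lies in $\mathbb R^{N'}\subseteq J\mathcal R$, the matrix $\Phi$ is matched.

Consequently $L_3$ is matched. So is $\Pi_N\Delta_2$, which is $\Phi$ times a function of $\Delta_1$. By (c), each $Je_z$ with $z\in N$ spans a one-dimensional eigenspace of the diagonal matrix $\Delta_2'$ restricted to $\mathbb R^{N'}$. So $Je_z$ is a coordinate vector up to sign.

**Step 3: the remaining vertices.** By (2) and (ii), $L_4$ is weakly matched. Put $S_W=\Pi_WS\Pi_W$. In both graphs $\Delta_1\Pi_W=0$ and $ES\Pi_W=0$, so
$$\Pi_WL_4\Pi_W=S_W\Delta_2^2S_W+\Pi_WS(\Pi_N\Delta_2)^2S\Pi_W.$$
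The last term is matched, so $S_W\Delta_2^2S_W$ is weakly matched. By (a) and (i), $\Theta=\Pi_W\Delta_2^2$ is weakly matched.

The space $\mathcal R$ is invariant under $\Theta$ and contains $\Pi_WS^2e=(\theta_v)_{v\in W}$. By (c) and the Vandermonde determinant, it contains $\mathbb R^W$. Thus $\mathcal R=\mathbb R^V$.

The vector $\Pi_WS^2e$ is matched and its squared norm is $\operatorname{tr}\Theta$. So $\operatorname{tr}\Theta=\operatorname{tr}\Theta'$, and (iii) gives $\Theta'=J\Theta J^*$. By (c), the nonzero eigenvalues of the diagonal matrix $\Theta'$ are simple. Hence each $Je_v$ with $v\in W$ is a coordinate vector up to sign.

**Conclusion.** We have $Je_v=\pm e_{\varphi(v)}$ for an injection $\varphi:V\to V'$ with $\varphi(u)=u'$. Comparing supports in $S'Je_v=JSe_v$ shows that $\varphi$ maps the neighbourhood of each $v$ onto the whole neighbourhood of $\varphi(v)$. Since $G'$ is connected, $\varphi$ is an isomorphism. ∎

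## 5. Proof of Theorem 1

Say that an event holds *with overwhelming probability* if it fails with probability $n^{-\omega(1)}$. By Proposition 4, Lemma 6, Theorem 8 and a union bound, it suffices to verify (a)–(c) with overwhelming probability for a fixed root $u$. Note that (c) implies that $G$ is connected.

We use two published results.

- **O'Rourke and Touri [7, Theorem 1.4].** For every $\alpha>0$, the graph $G(r,1/2)$ is controllable with probability $1-O_\alpha(r^{-\alpha})$.
- **Vershynin [9, Theorem 1.2].** A symmetric $r\times r$ matrix with independent uniform signs above the diagonal and ones on the diagonal is singular with probability at most $2\exp(-r^c)$, where $c>0$ is absolute.

In the second result, conjugate by the diagonal sign matrix that turns the first row and column into all ones. The remaining block is distributed as $\mathbf 1\mathbf 1^\top-2A$, where $A$ is the adjacency matrix of $G(r-1,1/2)$. The Schur complement of the top left entry is $-2A$. So the same singularity bound holds for $A$.

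Given $N$, the graphs $G-u$, $G[N]$ and $G[W]$ are each uniformly distributed. With overwhelming probability $|N|,|W|\ge n/3$. This proves (a) and (b).

With overwhelming probability any two vertices have a common neighbour, so all $\theta_v$ are positive. It remains to prove that they are distinct.

**Lemma 9.** *For distinct $u,v,w$, we have $\mathbb P(\theta_v=\theta_w)=n^{-\omega(1)}$.*

**Proof.** Let $h=\lceil\log^2n\rceil$, $a=\lceil n/2\rceil$ and $\mathcal I=\{a,\dots,a+h-1\}$. Choose a maximal set $\mathcal D\subseteq\mathcal I$ whose reciprocals have distinct subset sums. We first show that $|\mathcal D|\ge h/2$ for large $n$.

By maximality, every $1/k$ with $k\in\mathcal I$ is an integer combination of the reciprocals of $\mathcal D$. The same is therefore true of
$$\sum_{i=0}^{h-1}\binom{h-1}{i}\frac{(-1)^i}{a+i}=\frac{(h-1)!}{a(a+1)\cdots(a+h-1)}.$$
This number is positive, so it is at least $\prod_{k\in\mathcal D}k^{-1}\ge n^{-|\mathcal D|}$. It is also at most $(2h/n)^h$. Hence $|\mathcal D|\ge h/2$.

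Next we claim that, with overwhelming probability, for every $k\in\mathcal D$ there is a vertex $z_k\notin\{u,v,w\}$ with
$$z_k\sim u,\qquad z_k\not\sim w,\qquad \deg_{G-v}(z_k)=k-1.\tag{5}$$
Fix a set $Z$ of $\lceil n^{2/3}\rceil$ vertices other than $u,v,w$, and expose the edges inside $Z\cup\{u,w\}$. By Hoeffding's inequality, with overwhelming probability at least $|Z|/5$ vertices of $Z$ satisfy the first two conditions, and every vertex of $Z$ has $|Z|/2+O(\sqrt n)$ exposed neighbours.

The numbers of neighbours of these vertices outside $Z\cup\{u,v,w\}$ are independent $\operatorname{Bin}(n-|Z|-3,1/2)$ variables. Each takes the value required by (5) with probability $\Omega(n^{-1/2})$. So a given $k$ is missed with probability $\exp(-\Omega(n^{1/6}))$, which proves the claim.

Choose the vertices $z_k$ as a function of $G-v$, and condition on all edge indicators except those of the pairs $vz_k$, $k\in\mathcal D$. Then $d_u$ and $d_w$ are fixed. Since $z_k\not\sim w$, the number $\theta_w$ depends on the remaining indicators only through $d_v$, which has at most $h+1$ possible values. For each value, the equation $\theta_v=\theta_w$ prescribes
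$$\sum_{z\sim u,\ z\sim v}\frac1{d_z}=\text{constant}+\sum_{k\in\mathcal D}\frac{A_{vz_k}}k.$$
At most one outcome achieves a prescribed value. So the conditional probability is at most $(h+1)2^{-h/2}=n^{-\omega(1)}$. ∎

This completes the proof of Theorem 1.

## 6. Every noise level: proof of Theorem 2

We show that $c_1,c_2,c_3,c_5$ determine $\pi_u$ very accurately, uniformly in $\varepsilon$. If two graphs share these values, then their edge counts must satisfy an unlikely condition that involves neither the roots nor $\varepsilon$.

In this section $\tilde O$ hides a fixed power of $\log n$. All implied constants are independent of $u$ and $\varepsilon$, and errors in vectors are measured in the Euclidean norm.

### Random walk estimates

Let $\nu_t=(P^\top)^te$ be the law at time $t$ of the walk from $u$. Put
$$\delta_t=\nu_t-\pi,\qquad \eta_t=\nu_t-P\nu_{t-1}\quad(t\ge1).$$

**Lemma 10.** *There is a constant $K$ such that, with overwhelming probability, $G(n,1/2)$ has all degrees $n/2+\tilde O(\sqrt n)$ and satisfies, for all $u$ and $t$,*
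$$\|\delta_t\|\le2(K/\sqrt n)^t,\qquad \|\eta_t\|=\tilde O(n^{-1}),\qquad \langle\delta_2,\eta_1\rangle=\tilde O(n^{-5/2}).$$

**Proof.** Let $\Sigma=2A-\mathbf 1\mathbf 1^\top$ and $\rho=\Sigma\mathbf 1$, so that $d_v=(n+\rho_v)/2$. With overwhelming probability $\|\Sigma\|=O(\sqrt n)$ (see [9, §2]) and $\|\rho\|_\infty=\tilde O(\sqrt n)$. In particular $\pi_v=1/n+\tilde O(n^{-3/2})$.

Let $\Pi=I-\mathbf 1\mathbf 1^\top/n$. Then $P\Pi=\frac12D^{-1}\Sigma\Pi$ has norm $O(n^{-1/2})$. Since every $\delta_t$ is orthogonal to $\mathbf 1$,
$$\delta_{t+1}=\Pi P^\top\delta_t=\tfrac12\Pi\Sigma D^{-1}\delta_t.$$
This proves the first bound. As $\delta_1=n^{-1}\Sigma e+\tilde O(n^{-1})$, it also gives
$$\delta_2=n^{-2}\Pi\Sigma^2e+\tilde O(n^{-3/2}).\tag{6}$$

Put $\zeta_z=(1+\Sigma_{uz})(\rho_z-\rho_u)$, so that $\|\zeta\|=\tilde O(n)$. We have $\eta_1(z)=A_{uz}(1/d_u-1/d_z)=\zeta_z/(4d_ud_z)$. Therefore
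$$\eta_1=n^{-2}\zeta+\tilde O(n^{-3/2}).\tag{7}$$
For $t\ge2$ we have $\eta_t=(\pi-P\pi)+\delta_t-P\Pi\delta_{t-1}$, and each of these three terms has norm $\tilde O(n^{-1})$. This proves the second bound.

By (6) and (7), the third bound follows once we show
$$\langle\Sigma^2e,\mathbf 1\rangle=\tilde O(n),\qquad \langle\Sigma^2e,\zeta\rangle=\tilde O(n^{3/2}).\tag{8}$$
Delete row and column $u$ from $\Sigma$ to obtain $\Sigma_0$. Put $\Lambda=\Sigma_0-I$, $\rho^0=\Sigma_0\mathbf 1$ and $x=(\Sigma_{uz})_{z\ne u}$. Then $\zeta_u=0$, and for $z\ne u$,
$$(\Sigma^2e)_z=(\Lambda x)_z,\qquad \zeta_z=(1+x_z)(\rho^0_z+1-\rho_u).$$
Consequently
$$\begin{aligned}
\langle\Sigma^2e,\mathbf 1\rangle&=n+x^\top\Lambda\mathbf 1,\\
\langle\Sigma^2e,\zeta\rangle&=x^\top\Lambda\rho^0+x^\top\Lambda\operatorname{diag}(\rho^0)x+(1-\rho_u)\bigl(x^\top\Lambda\mathbf 1+x^\top\Lambda x\bigr).
\end{aligned}$$

The signs $x_z$ are independent of each other and of $\Sigma_0$. For a fixed vector $b$ and a fixed matrix $Y$, Hoeffding's inequality and the Hanson–Wright inequality [8] give, with overwhelming probability,
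$$x^\top b=\tilde O(\|b\|),\qquad x^\top Yx=\operatorname{tr}Y+\tilde O(\|Y\|_{\mathrm{HS}}).$$
The matrix $\Lambda$ has bounded entries and norm $O(\sqrt n)$, and $\|\rho^0\|_\infty=\tilde O(\sqrt n)$. So $x^\top\Lambda\mathbf 1$ and $x^\top\Lambda x$ are $\tilde O(n)$, and the two forms involving $\rho^0$ are $\tilde O(n^{3/2})$. This proves (8). A union bound over $u$ finishes the proof. ∎

### Measuring $\pi_u$

**Lemma 11.** *Put $q=\beta^2$. On the event of Lemma 10, for all $u$ and all $\varepsilon\in(0,1)$,*
$$\frac{(c_5-c_1)-q(c_5-c_3)}{(1-c_5)-q(c_2-c_5)}=\frac{\pi_u}{1-\pi_u}+\tilde O(n^{-5/2}).$$

**Proof.** Let $C=\mathbb E_\mu[XX^\top]$. By (1), $C=qPCP^\top+\Gamma$, where $\Gamma$ is diagonal with entries $\gamma_v=1-q\,\mathbb E_\mu(PX)_v^2>0$. Iterating this identity gives
$$c_j=e^\top P^jCe=\sum_{t\ge0}q^t\langle\nu_{t+j},\Gamma\nu_t\rangle.\tag{9}$$

Let $\gamma=\max_v\gamma_v$. For $j=0$, the bound on $\|\delta_t\|$ turns (9) into
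$$1=\gamma_u+\frac q{1-q}\langle\pi,\Gamma\pi\rangle+O(\gamma/n).$$
The middle term does not depend on $u$, so $\|\Gamma-\gamma I\|=O(\gamma/n)$. The entries of $P$, and those of $\nu_t$ for $t\ge1$, are $O(1/n)$. Hence
$$\Gamma\nu_t-P\Gamma\nu_{t-1}=\gamma\eta_t+O(\gamma n^{-3/2})\qquad(t\ge1).\tag{10}$$

Put $y_j=\sum_{t\ge0}q^t\langle\delta_{t+j},\Gamma\nu_t\rangle$. By (9), $c_j-c_5=y_j-y_5$. Using $\delta_{s+1}=P^\top\delta_s$, we get
$$y_j-qy_{j+2}=\gamma_u\delta_j(u)+\sum_{t\ge1}q^t\langle\delta_{t+j},\,\Gamma\nu_t-P\Gamma\nu_{t-1}\rangle.$$
Now $\delta_0(u)=1-\pi_u$ and $\delta_1(u)=-\pi_u$. So (10) and Lemma 10 give
$$\begin{aligned}
y_0-qy_2&=\gamma_u(1-\pi_u)+\tilde O(\gamma n^{-3/2}),\\
y_1-qy_3&=-\gamma_u\pi_u+\tilde O(\gamma n^{-5/2}),\\
y_5&=O(\gamma n^{-5/2}).
\end{aligned}$$
In the second line, the term $t=1$ uses the third bound of Lemma 10. All sums are controlled by the decay of $\|\delta_t\|$, so the errors are uniform in $q$.

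The fraction in the lemma equals
$$\frac{(1-q)y_5-(y_1-qy_3)}{(y_0-qy_2)-(1-q)y_5}.$$
Since $\gamma_u=\gamma(1+O(1/n))$ and $\pi_u=O(1/n)$, the result follows. ∎

**Proof of Theorem 2.** Let $m_i$ be the number of edges of $G_i$. With overwhelming probability both graphs satisfy Lemma 10 and $|m_1-m_2|\le n\log n$.

Suppose that $c_1,c_2,c_3,c_5$ agree for some $\varepsilon$ and some roots, of degrees $d_1$ and $d_2$. Lemma 11 gives $d_1/m_1-d_2/m_2=\tilde O(n^{-5/2})$. Multiplying by $m_1$ and using $d_2/m_2=2/n+\tilde O(n^{-3/2})$, we obtain
$$d_1-d_2=\frac{2(m_1-m_2)}n+\tilde O(n^{-1/2}).$$
The left side is an integer. So $m_1-m_2$ lies within $\tilde O(\sqrt n)$ of a multiple of $n/2$.

This condition does not involve the roots or $\varepsilon$. It allows only $\tilde O(\sqrt n)$ integer values in $[-n\log n,\,n\log n]$. Each value has probability $O(1/n)$, because $m_1$ and $m_2$ are independent $\operatorname{Bin}(\binom n2,1/2)$ variables. The failure probability is therefore $\tilde O(n^{-1/2})$. ∎

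## 7. Other densities: proof of Proposition 5

Let $s^2=\binom n2p(1-p)$, so that $s\to\infty$ and $s\le n$. Each value of the edge count $m_2$ has probability $O(1/s)$. With probability $1-o(1)$, both graphs are connected, all degrees are $O(np)$, $m_1=\Omega(n^2p)$, and
$$0<|m_1-m_2|\le s\log n.$$

Suppose the graphs are equivalent for some roots, of degrees $d_1$ and $d_2$. By Lemma 7 they have the same return probabilities $P^j(u,u)=e^\top S^je$. Taking Cesàro limits gives $d_1/m_1=d_2/m_2$.

Let $g=\gcd(m_1,m_2)$. Then $m_1/g$ divides $d_1$, so $g\ge m_1/d_1=\Omega(n)$. Since $g$ divides $m_1-m_2$, this is impossible for large $n$ if $s\le\sqrt n$.

Suppose $s>\sqrt n$, and condition on $m_1$. The divisor bound leaves $n^{o(1)}$ choices for $g$, and each leaves $O(\log n)$ choices for $m_2$. Their total probability is at most $n^{o(1)}/s=o(1)$. Lemma 6 completes the proof. ∎

## 8. Counterexamples: proof of Theorem 3

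Let $\sigma$ be an automorphism of $G$ with $\sigma^2=\mathrm{id}$ and $v\not\sim\sigma v$ for all $v$. Define a graph $G^\sigma$ on the same vertices by joining $v$ and $w$ when $v\sim\sigma w$ in $G$. It is a simple graph, with neighbourhoods
$$N_{G^\sigma}(v)=N_G(\sigma v)=\sigma N_G(v).$$
This is a known way to produce graphs with the same bipartite double cover. The pair in part 2 appears in that context in Imrich and Pisanski [5].

**Lemma 12.** *If $X$ is the noisy voter model on $G$, then $Y_t(v)=X_t(\sigma^tv)$ is the noisy voter model on $G^\sigma$. In particular, the opinions of a vertex fixed by $\sigma$ have the same law in both graphs.*

**Proof.** We have $Y_0=X_0$. Given the past, the variables $Y_{t+1}(v)$ are independent. The mean of $Y_{t+1}(v)$ is $\beta$ times the average of $X_t$ over
$$N_G(\sigma^{t+1}v)=\sigma^tN_{G^\sigma}(v).$$
This is $\beta$ times the average of $Y_t$ over $N_{G^\sigma}(v)$. ∎

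In each example below, $\sigma$ is the antipodal map on some induced $6$-cycles and fixes all other vertices. Passing to $G^\sigma$ replaces each such cycle $z_0\cdots z_5$ by the triangles $z_0z_2z_4$ and $z_1z_3z_5$, and changes nothing else.

1. Root the wheel at its hub, and let $\sigma$ act on the rim. Then $G^\sigma$ consists of two copies of $K_4$ sharing the root.

2. The Petersen graph consists of a root, its neighbours $f_0,f_1,f_2$, and a $6$-cycle with $f_i\sim z_i,z_{i+3}$. The antipodal map of this cycle is an automorphism. The graph $G^\sigma$ is connected and cubic. It contains triangles, whereas the Petersen graph does not.

3. Take a path $v_0v_1\cdots v_k$ rooted at $v_0$, and join each of $v_1,\dots,v_k$ to all vertices of its own $6$-cycle. Let $\sigma$ act on any subset of these cycles. The resulting $2^k$ graphs are planar and have degrees at most $8$. In each of them $v_0$ is the only leaf, and for $i\ge1$ the vertex $v_i$ is the only vertex of degree at least $7$ at distance $i$ from $v_0$. So an isomorphism fixes every $v_i$, and the graphs are pairwise non-isomorphic.

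Lemma 12 now proves Theorem 3. ∎

## 9. What remains open

Theorem 1 allows exceptional algebraic values of $\varepsilon$, depending on the pair of graphs. Theorem 2 excludes them only when the second graph is also random. I do not know whether Theorem 1 holds for every $\varepsilon$. I also do not know whether indistinguishable finite graphs other than stars must have isomorphic bipartite double covers.
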